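\documentclass[11pt]{amsart}

\usepackage{palatino}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\I{\mathcal{I}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\rr{\overline{\mathcal{R}}}
\def\ee{\mathfrak{e}}
\def\NN{\mathfrak{N}}
\def\GG{\mathbf{G}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title{A Brill-Noether-Petri theorem for Prym-canonical secants}
\author{Claude}
\date{Autonomous unpublished manuscript}

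\begin{abstract}
Farkas and Lelli-Chiesa showed that Prym-canonical curves on a general Nikulin surface have no unexpected secants. We prove that all secant loci of every such integral curve have the expected dimension, and that the general one satisfies a Petri theorem. We determine the singularities of these loci and establish irreducibility and transitivity of monodromy. The proof also works on certain rational and ruled surfaces. It gives the same results for general paracanonical curves of every level, and for Prym curves over $\mathbb Q$ lying on explicit Du Val type limits of Nikulin surfaces. This answers a question of Farkas and Lelli-Chiesa.
\end{abstract}

\maketitle

\section{Introduction}

The Brill-Noether theory of a general curve $C$ rests on four statements about the varieties $W^r_d(C)$ of special line bundles. They have the expected dimension \cite{GH}, they are smooth away from $W^{r+1}_d(C)$ \cite{Gi}, they are irreducible when positive dimensional \cite{FuL}, and when they are finite their points are permuted transitively by monodromy \cite{EH}. In the linear system generating the Picard group of a $K3$ surface, Lazarsfeld \cite{La} proved that no smooth curve has an unexpected linear series and that the general curve satisfies Petri's condition. Bayer \cite{Ba} then obtained the dimension statement for \emph{every} curve in the system. All these results concern secant planes of canonical curves. Our aim is to establish their Prym counterparts.

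We work over $\mathbb C$. Let $C$ be an integral curve of arithmetic genus $g\geq 2$ with planar singularities, and let $C_e$ be its Hilbert scheme of subschemes of length $e$. For a non-trivial line bundle $\eta$ of degree $m\geq 0$ on $C$, we consider the determinantal scheme
$$V_e^{e-f}(\omega_C\otimes\eta):=\Bigl\{Z\in C_e: \mathrm{rk}\bigl(H^0(\omega_C\otimes \eta)\rightarrow H^0((\omega_C\otimes\eta)_{|Z})\bigr)\leq e-f\Bigr\}.$$
Its expected dimension is
$$\rho:=e-ff', \qquad \mbox{where } \ f':=g-1+m-e+f.$$
We always assume $1\leq f\leq e$ and $f'\geq 1$, the remaining cases being trivial. The main case of interest is when $[C,\eta]$ lies in the moduli space $\cR_g$ of Prym curves, so that $\eta$ has order two and $m=0$.

Farkas and Lelli-Chiesa \cite[Theorem 1.1]{FLC} proved by degeneration that for a general $[C,\eta]\in\cR_g$ and $e<g$ these loci have dimension $\rho$. For curves on a general standard Nikulin surface they proved that the loci are empty when $\rho<0$ \cite[Theorem 1.2]{FLC}. On non-standard Nikulin surfaces they treated the difference divisor, which corresponds to $f=1$ and $\rho=-1$ \cite[Theorem 1.3]{FLC}. We refer to \cite{LCM} for the relation with the Prym-canonical Clifford index.

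\subsection{Curves on Nikulin surfaces}
Let $(X,L)$ be a polarized Nikulin surface. Thus $X$ is a $K3$ surface containing disjoint smooth rational curves $N_1,\ldots,N_8$ with $N_1+\cdots+N_8\equiv 2\ee$ for some $\ee\in\Pic(X)$, and $L$ is a big and nef class orthogonal to them. The Nikulin lattice $\NN:=\langle N_1,\ldots,N_8,\ee\rangle$ is primitive in $\Pic(X)$. If $L$ is primitive and $X$ has Picard number nine, there are two possibilities \cite{vGS}, \cite{KLV}. In the \emph{standard} case $\Pic(X)=\mathbb Z\cdot L\oplus\NN$. In the \emph{non-standard} case $\Pic(X)=\mathbb Z\cdot R\oplus \NN=\mathbb Z\cdot R'\oplus\NN$, where, after renumbering,
$$2R\equiv L-N_1-\cdots-N_{n}, \qquad 2R'\equiv L-N_{n+1}-\cdots-N_8, \qquad n\in\{2,4\}.$$
Our main result covers both cases: one may take $H=L$ in the first one, and $H=R$ or $H=R'$ in the second one.

\begin{theorem}\label{thm:main}
Let $X$ be a polarized Nikulin surface with $\Pic(X)=\mathbb Z\cdot H\oplus\NN$, where $H$ is effective, $H^2=2g-2>0$ and $H\cdot N_j\geq 0$ for all $j$. For $C\in|H|$ set $\eta:=\ee_C$, a line bundle of degree $m=H\cdot\ee$.
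\begin{enumerate}
\item[(i)] For every integral curve $C\in |H|$, the locus $V_e^{e-f}(\omega_C\otimes\eta)$ is non-empty if and only if $ff'\leq\min\{e,g\}$, and then it has pure dimension $\rho$.
\item[(ii)] For a general $C\in|H|$ and every line bundle $A$ on $C$, the sum of Petri maps
\begin{multline}\label{eq:petri}
\qquad \mu_A\colon \bigl(H^0(A)\otimes H^0(\omega_C\otimes A^\vee)\bigr)\\
\oplus\bigl(H^0(A\otimes\eta^\vee)\otimes H^0(\omega_C\otimes\eta\otimes A^\vee)\bigr)\longrightarrow H^0(\omega_C)
\end{multline}
is injective. The scheme $V_e^{e-f}(\omega_C\otimes\eta)$ is normal and Cohen-Macaulay, with singular locus $V_e^{e-f-1}(\omega_C\otimes\eta)$. It is irreducible if $ff'<\min\{e,g\}$.
\item[(iii)] If $\rho=0$ and $e\leq g$, then for a general $C\in |H|$ this scheme consists of
$$\frac{g!}{(g-e)!}\prod_{j=0}^{f-1}\frac{j!}{(f'+j)!}$$
reduced points, which are permuted transitively by monodromy as $C$ varies.
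\end{enumerate}
\end{theorem}

For $e\leq g$ the inequalities in (i) and (ii) read $\rho\geq 0$ and $\rho>0$ respectively. The assumption that $H$ generates $\Pic(X)/\NN$ cannot be dropped, see Remark \ref{rmk:sharp}.

In \cite[Remark 3.3]{FLC} it is asked whether the non-existence statement extends to reducible curves in $|L|$. The curves of the form $C'+N_j$ are dealt with there when $f=1$. We settle the question for all nodal curves and all $f$. Let $\cD_{g,e}^f\subseteq\cR_g$ be the locus where $V_e^{e-f}(\omega_C\otimes\eta)\neq\emptyset$, and let $\rr_g$ be the moduli space of stable Prym curves \cite{FaL}.

\begin{theorem}\label{thm:nodal}
Let $X$ be a standard Nikulin surface of genus $g$ with $\Pic(X)=\mathbb Z\cdot L\oplus\NN$, and assume $e-f(g-1-e+f)<0$. Then for every nodal curve $C\in|L|$, reducible or not, the point $[C,\ee_C^\vee]\in\rr_g$ lies outside the closure of $\cD_{g,e}^f$.
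\end{theorem}

In particular, a Lefschetz pencil in $|L|$ is disjoint from all the Prym secant divisors.

\subsection{Prym curves over $\mathbb Q$}
Question 5.5 of \cite{FLC} asks for Prym curves over $\mathbb Q$ all of whose secant loci have the expected dimension. It also asks for an analogue in the Nikulin setting of the Du Val surfaces used in \cite{ABS} and \cite{ABFS}. We answer both parts affirmatively.

Let $J\subseteq\PP^2$ be a smooth cubic and let $p_1,\ldots,p_9\in J$ be distinct points such that
\begin{itemize}
\item $p_1,\ldots,p_6$ are the pairwise intersections of four lines, and
\item $\OO_J(3)(-p_1-\cdots-p_9)$ is not a torsion line bundle.
\end{itemize}
Let $X$ be the blow-up of $\PP^2$ at these points, with line class $h$ and exceptional curves $\Gamma_1,\ldots,\Gamma_9$. For $g\geq 2$ we set
$$\ee:=2h-\Gamma_1-\cdots-\Gamma_6,\qquad H:=3gh-g\Gamma_1-\cdots-g\Gamma_8-(g-1)\Gamma_9.$$

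\begin{theorem}\label{thm:duval}
The general member of $|H|$ is a smooth curve of genus $g$, and the following hold.
\begin{enumerate}
\item[(a)] Every smooth $C\in|H|$ gives a Prym curve $[C,\ee_C]\in\cR_g$ satisfying conclusion {\rm(i)} of Theorem \ref{thm:main}. Conclusions {\rm(ii)} and {\rm(iii)} hold for a general $C\in|H|$.
\item[(b)] For $g\geq 3$, the image of $X$ under $|H|$ is a surface of degree $2g-2$ in $\PP^g$ which is a flat limit of standard Nikulin surfaces of genus $g$ and Picard number nine.
\item[(c)] One can take $J\colon y^2=x^3-2x$ and, in terms of the group law with origin $O$ at infinity, the points
$$G,\ \ 2G,\ \ -3G,\ \ G+T,\ \ 2G+T,\ \ -3G+T,\ \ -G,\ \ -2G,\ \ O,$$
where $G=(-1,1)$ and $T=(0,0)$. Hence in every genus $g\geq 2$ there are Prym curves defined over $\mathbb Q$ satisfying {\rm(i)} and {\rm(ii)}.
\end{enumerate}
\end{theorem}

Other linear systems on the same surfaces give limits of non-standard Nikulin surfaces, see Proposition \ref{prop:limit}.

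\subsection{Higher level}
Let $\cR_{g,\ell}$ be the irreducible moduli space of pairs $[C,\eta]$, where $C$ is a smooth curve of genus $g$ and $\eta\in\Pic^0(C)$ has order $\ell$. The next result strengthens \cite[Theorem 1.1]{FLC} and extends it to all levels.

\begin{theorem}\label{thm:level}
Fix $g,\ell\geq 2$. For a general $[C,\eta]\in\cR_{g,\ell}$ and every $A\in\Pic(C)$, the map
$$\bigoplus_{j=0}^{\ell-1}H^0\bigl(A\otimes\eta^{-j}\bigr)\otimes H^0\bigl(\omega_C\otimes A^\vee\otimes\eta^{j}\bigr)\longrightarrow H^0(\omega_C)$$
is injective. Conclusions {\rm(i)--(iii)} of Theorem \ref{thm:main} hold, with monodromy taken over $\cR_{g,\ell}$.
\end{theorem}

Theorems \ref{thm:main}, \ref{thm:duval}(a) and \ref{thm:level} follow from a single statement, Theorem \ref{thm:general}, about curves on a surface with an anticanonical section. We attach one Lazarsfeld-Mukai sheaf to several twists of $A$ at once. Deducing Petri's condition from simplicity and generic smoothness is Lazarsfeld's idea \cite{La}; for Lazarsfeld-Mukai sheaves that are not locally free see \cite{LC}. Our dimension bound is an infinitesimal version of Bayer's argument \cite{Ba}, and the Grassmannians entering it also appear in \cite{Ma}. Petri maps coupling several twists of a line bundle were studied in \cite{Pf} for twists by marked points. The untwisted Brill-Noether theory of Du Val curves is due to \cite{ABFS}, and that of the curves used in Section \ref{sec:level} to \cite{Tr}, \cite{FT} and \cite{Se}.

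\section{Twisted Brill-Noether loci via Lazarsfeld-Mukai sheaves}\label{sec:general}

We fix a smooth projective surface $X$, a non-zero section $s\in H^0(X,\omega_X^\vee)$ and line bundles $M_1,\ldots,M_k$ on $X$. We also fix a homomorphism $\delta\colon\Pic(X)\rightarrow\mathbb Z$ which is non-negative on effective divisors and vanishes on $\omega_X,M_1,\ldots,M_k$. For a coherent sheaf $Q$ we write $\delta(Q):=\delta(\det Q)$. We make two assumptions.
\begin{enumerate}
\item[(H1)] Only finitely many integral curves on $X$ have $\delta=0$. On the complement $U$ of their union one has $H^0(U,\OO_U)=\mathbb C$, and $H^0(U,M_i\otimes M_j^\vee)=0$ for $i\neq j$.
\item[(H2)] For all $i,j$, the map $s\colon H^1(X,M_i\otimes M_j^\vee\otimes\omega_X)\rightarrow H^1(X,M_i\otimes M_j^\vee)$ is zero.
\end{enumerate}

Let $H$ be a line bundle with $\delta(H)=1$ such that the general member of $|H|$ is a smooth curve of genus $g\geq 2$. Smooth curves are always understood to be connected. An integral curve with $\delta=1$ meets $U$ and is not contained in the zero locus of $s$.

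For a torsion-free sheaf $A$ of rank one and degree $d$ on an integral curve $C\in|H|$, we set
$$a_i:=h^0(A\otimes M_i),\qquad b_i:=h^1(A\otimes M_i),\qquad c=c(A):=\sum_{i=1}^k a_ib_i.$$
A \emph{type} is a collection $\tau=(d;a_i,b_i)$ of integers with $a_i,b_i\geq 0$ and $a_i-b_i=d+M_i\cdot H+1-g$. The sheaves of type $\tau$ form a locally closed subset $W_\tau(C)$ of the compactified Jacobian of $C$. When $C$ is smooth, we have the multiplication map
$$\mu_A\colon\bigoplus_{i=1}^k H^0(A\otimes M_i)\otimes H^0(\omega_C\otimes A^\vee\otimes M_i^\vee)\longrightarrow H^0(\omega_C).$$

\begin{theorem}\label{thm:general}
Under these assumptions the following hold.
\begin{enumerate}
\item[(i)] Suppose that $C\in|H|$ is smooth, or that $X$ is a $K3$ surface and $C\in|H|$ is integral. Then $\dim W_\tau(C)\leq g-c$ for every type $\tau$, and $W_\tau(C)=\emptyset$ if $c>g$.
\item[(ii)] For a general $C\in|H|$, the map $\mu_A$ is injective for every $A\in\Pic(C)$.
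\item[(iii)] Suppose $\dim|H|=g$ and let $\tau$ be a type with $c=g$. Then for a general $C\in|H|$ the set $W_\tau(C)$ has
$$n_\tau:=g!\prod_{i=1}^k\prod_{j=0}^{a_i-1}\frac{j!}{(b_i+j)!}$$
elements, and monodromy acts transitively on it.
\end{enumerate}
\end{theorem}

\subsection{Stability}
We call a vector bundle \emph{split} if it has the form $P=\bigoplus_i P_i\otimes M_i^\vee$, for vector spaces $P_i$. By (H1) and Hartogs' theorem, a morphism between split bundles defined on $U$ minus a finite set is given by linear maps $P_i\rightarrow P_i'$.

\begin{lemma}\label{lem:split}
Let $\varphi\colon P\rightarrow Q$ be a generically surjective morphism from a split bundle to a torsion-free sheaf. Then $\delta(Q)\geq 0$. If $\delta(Q)=0$, then over $U$ minus a finite set $\varphi$ is identified with the projection of $P$ onto a split quotient.
\end{lemma}

\begin{proof}
Choose bases of the spaces $P_i$. Among the resulting summands of $P$ there are $\mathrm{rk}(Q)$ whose sum $P'$ injects into $Q$. The torsion sheaf $Q/P'$ defines an effective divisor $D$ with $\delta(D)=\delta(Q)$, so $\delta(Q)\geq 0$. If equality holds, then $D\cap U=\emptyset$, so $P'\rightarrow Q$ is an isomorphism over $U$ minus a finite set. There the composition $P\rightarrow Q\cong P'$ is given by linear maps.
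\end{proof}

We call a torsion-free sheaf $E$ with $\delta(E)=1$ \emph{stable} if $\delta(Q)\geq 1$ for every non-zero torsion-free quotient $Q$ of $E$. Passing to the saturation, we see that every subsheaf of smaller rank then has $\delta\leq 0$. The image of a non-zero endomorphism is both a quotient and a subsheaf, so it has full rank. Hence $\End(E)$ is a finite dimensional $\mathbb C$-algebra without zero divisors. Thus \emph{stable sheaves are simple}.

\begin{lemma}\label{lem:stable}
Let $B$ be a torsion-free sheaf of rank one on an integral curve $C\subseteq X$ with $\delta(C)=1$. Let $P\neq 0$ be a split bundle and let
\begin{equation}\label{eq:LM}
0\longrightarrow P\stackrel{\iota}\longrightarrow E\stackrel{q}\longrightarrow B\longrightarrow 0
\end{equation}
be an extension with class $\epsilon\in\Ext^1_X(B,P)$. Assume that $\lambda\circ\epsilon\neq 0$ for every $i$ and every non-zero $\lambda\colon P\rightarrow M_i^\vee$. Then $E$ is torsion-free and stable. Moreover, a morphism $\varphi\colon P\rightarrow E$ is injective as soon as all the induced maps $P_i\rightarrow H^0(E\otimes M_i)$ are injective.
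\end{lemma}

\begin{proof}
The group $\Ext^1_X(B,M_i^\vee)$ is the space of sections of the sheaf $\mathcal{E}xt^1_X(B,M_i^\vee)\cong\mathcal{H}om_C(B,M_i^\vee\otimes N_{C/X})$, which is torsion-free on $C$. The assumption therefore implies:
\begin{equation}\label{eq:star}
\mbox{no non-zero $\lambda\colon P\rightarrow M_i^\vee$ extends to $E$ over an open set meeting $C$.}
\end{equation}
A non-zero torsion subsheaf of $E$ would map isomorphically to $B$ outside a finite set. It would split (\ref{eq:LM}) there, contradicting (\ref{eq:star}). If $Q\neq 0$ is a torsion-free quotient of $E$, then $P\rightarrow Q$ is generically surjective. By Lemma \ref{lem:split} we have $\delta(Q)\geq 0$, and equality would again contradict (\ref{eq:star}). So $E$ is stable.

Suppose $\varphi$ is not injective. Its image has smaller rank than $E$, so it has $\delta\leq 0$. By Lemma \ref{lem:split}, there is a non-zero $v\in P_i$ such that $\varphi$ vanishes generically on $v\otimes M_i^\vee$. Since $E$ is torsion-free, $v$ maps to zero in $H^0(E\otimes M_i)$.
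\end{proof}

Now let $A\in W_\tau(C)$, where $C\in|H|$ is integral and $c>0$. We put $B:=A\otimes\omega_X^\vee$ and
$$P_i:=\Ext^1_X(B,M_i^\vee)^\vee\cong H^1(A\otimes M_i).$$
We let $E=E_A$ be the universal extension (\ref{eq:LM}). This means that composition with $\epsilon$ gives isomorphisms $\Hom(P,M_i^\vee)\cong\Ext^1_X(B,M_i^\vee)$. In particular
\begin{equation}\label{eq:universal}
\Ext^1_X(B,P)=\End(P)\circ\epsilon.
\end{equation}
Lemma \ref{lem:stable} shows that $E$ is stable, and that taking the determinant of a map $P\rightarrow E$ defines a morphism
\begin{equation}\label{eq:det}
\det\colon\GG_E:=\prod_{i=1}^k\Gr\bigl(b_i,H^0(E\otimes M_i)\bigr)\longrightarrow|H|.
\end{equation}
This morphism is given by linear forms in the Segre-Pl\"ucker coordinates without common zeros on $\GG_E$, so it is \emph{finite}. If $A'\in W_\tau(C)$ and $E_{A'}\cong E$, then $A'\otimes\omega_X^\vee$ is the cokernel attached to a point of $\det^{-1}([C])$. Therefore the assignment $A\mapsto E_A$ has finite fibres on $W_\tau(C)$.

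\subsection{First order deformations}
For $\kappa\in\Hom(M_i^\vee,A)$, the obstruction to lifting $s\kappa\in\Hom(M_i^\vee,B)$ to $E$ is $s$ times a class in $H^1(M_i\otimes P\otimes\omega_X)$. It vanishes by (H2). It follows that
\begin{equation}\label{eq:h0}
h^0(E\otimes M_i)\geq a_i+b_i,
\end{equation}
and that for every $\kappa\in\Hom(P,A)$ we can write $s\kappa=q\circ\psi$ with $\psi\in\Hom(P,E)$. The space $\Hom(P,A)$ has dimension $c$. We introduce the map
$$\phi\colon\Hom(P,A)\longrightarrow\Ext^1_X(B,B),\qquad \phi(\kappa):=s\kappa\circ\epsilon,$$
and the subspace
$$\cT:=\bigl\{\xi\in\Ext^1_X(B,B):\epsilon\circ\xi=0\in \Ext^2_X(B,P)\bigr\}.$$
Thus $\cT$ consists of the first order deformations of $B$ along which all classes in all the spaces $\Ext^1_X(B,M_i^\vee)$ extend. We identify deformations of $A$ with those of $B$.

\begin{lemma}\label{lem:key}
The map $\phi$ is injective and $\Ima(\phi)\subseteq\cT$. If $W\subseteq W_\tau(C)$ is a smooth irreducible locally closed subvariety and $A\in W$ is general, then
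$$T_AW\subseteq\cT\quad\mbox{ and }\quad T_AW\cap\Ima(\phi)=0.$$
\end{lemma}

\begin{proof}
Write $s\kappa=q\psi$, so that $\phi(\kappa)=q\psi\epsilon$. Since $\epsilon q=0$, we have $\phi(\kappa)\in\cT$. Suppose $\phi(\kappa)=0$. Then $\psi\epsilon\in\Ext^1_X(B,E)$ comes from $\Ext^1_X(B,P)$. By (\ref{eq:universal}) we get $\psi\epsilon=\iota\alpha\epsilon$ for some $\alpha\in\End(P)$. Hence $\psi-\iota\alpha$ extends to an endomorphism of $E$, which is a scalar. So $\psi$ factors through $\iota$ and $s\kappa=0$. Since $s$ does not vanish identically on $C$, we conclude that $\kappa=0$.

The numbers $a_i,b_i$ are constant on the reduced scheme $W$. So the spaces $P_i$ form vector bundles on $W$, compatibly with base change. After shrinking $W$ we trivialize them and obtain a flat family of universal extensions
$$0\longrightarrow P\boxtimes\OO_W\longrightarrow\mathcal E\longrightarrow\mathcal B\longrightarrow 0.$$
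In particular $T_AW\subseteq\cT$. The family $\mathcal E$ induces a morphism from $W$ to the algebraic space of simple sheaves on $X$ \cite{AK}, and we have seen that its fibres are finite. As we are in characteristic zero, the Kodaira-Spencer map $T_AW\rightarrow\Ext^1_X(E,E)$ is injective at a general point.

Suppose that $\xi=\phi(\kappa)$ lies in $T_AW$, and set $D:=\mathbb C[t]/(t^2)$. For the appropriate sign, the cokernel $B_t$ of
$$\iota\pm t\psi\colon P\otimes D\longrightarrow E\otimes D$$
is the flat deformation of $B$ with class $\xi$. So $E\otimes D$ and the restriction $\mathcal E_\xi$ of $\mathcal E$ to the tangent vector $\xi$ are two extensions of $B_t$ by $P\otimes D$, both reducing to $\epsilon$. Their classes differ by an element of $t\cdot\Ext^1_X(B,P)$. By (\ref{eq:universal}), one class is obtained from the other by an automorphism $1+t\alpha$ of $P\otimes D$. Therefore $\mathcal E_\xi$ is the trivial deformation of $E$, which forces $\xi=0$.
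\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:general}.}
(i) The compactified Jacobian of $C$ is irreducible of dimension $g$ by \cite{AIK}, so we may assume $c>0$. Let $W$ and $A$ be as in Lemma \ref{lem:key}. We must show that $\dim W\leq g-c$.

Assume first that $C$ is smooth. There is an exact sequence
$$0\longrightarrow H^1(\OO_C)\longrightarrow\Ext^1_X(B,B)\stackrel{\nu}\longrightarrow H^0(N_{C/X})\longrightarrow 0.$$
For a coherent sheaf $Q$ on $X$ we have $\mathcal{E}xt^1_X(B,Q)\cong\omega_C\otimes A^\vee\otimes Q$, naturally in $Q$. This identifies $P_i^\vee$ with $H^0(\omega_C\otimes A^\vee\otimes M_i^\vee)$, the class $\epsilon$ with the sum of the identity tensors, and $\Hom(P,A)$ with the source of $\mu_A$. It follows that $\nu\circ\phi=s\cdot\mu_A$.

A class in $H^1(\OO_C)$ lies in $\cT$ precisely when all sections of all the bundles $\omega_C\otimes A^\vee\otimes M_i^\vee$ extend along it. By the usual cup product computation \cite[Chapter IV, \S 4]{ACGH}, this says that
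\begin{equation}\label{eq:tangent}
\cT\cap H^1(\OO_C)=\Ima(\mu_A)^\perp.
\end{equation}
This space has dimension $g-c+\dim\Ker(\mu_A)$. By Lemma \ref{lem:key} it contains the direct sum $T_AW\oplus\phi(\Ker\mu_A)$, and $\phi$ is injective. Hence $\dim W\leq g-c$.

Assume now that $X$ is a $K3$ surface and $C$ is integral. The space $\Ext^1_X(B,B)$ has dimension $H^2+2=2g$ and carries Mukai's symplectic form $(\xi,\xi')\mapsto\mathrm{tr}(\xi\circ\xi')$. These forms define a holomorphic $2$-form on the moduli space of simple sheaves \cite{Mu}. It restricts to zero on $\Pic^d(C)$, because $H^2(\OO_C)=0$. Its pull-back to a resolution of the compactified Jacobian is therefore zero. Some subvariety of this resolution dominates $W$, so $T_AW$ is isotropic. By the definitions, $\Ima(\phi)$ is orthogonal to $\cT$. Lemma \ref{lem:key} now shows that $T_AW\oplus\Ima(\phi)$ is an isotropic subspace of dimension $\dim W+c$. Hence $\dim W+c\leq g$.

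\vskip 4pt

(ii) Only finitely many types with $c>0$ occur, so we may fix one of them. Let $\mathcal J$ be the relative Picard variety of degree $d$ over the locus of smooth curves in $|H|$. Near a point $(C,A)$ of type $\tau$, the cohomology of the twist by $M_i$ is computed by a $b_i\times a_i$ matrix of functions vanishing at that point. The $c$ entries of these matrices define the scheme $\mathcal W_\tau\subseteq\mathcal J$ of pairs of type $\tau$. Its tangent space at $(C,A)$ is $\cT\cap T_{(C,A)}\mathcal J$, where
$$T_{(C,A)}\mathcal J=\nu^{-1}\Bigl(\Ker\bigl\{H^0(N_{C/X})\rightarrow H^1(\OO_X)\bigr\}\Bigr).$$
By (H2), the kernel appearing here contains $s\cdot H^0(\omega_C)$. So $T_{(C,A)}\mathcal J$ contains $s\cdot\Ext^1_X(B,B\otimes\omega_X)$. Up to sign, the map
$$\Ext^1_X(B,B\otimes\omega_X)\longrightarrow\Ext^2_X(B,P),\qquad\zeta\mapsto\epsilon\circ s\zeta,$$
is the Serre dual of $\phi$. By Lemma \ref{lem:key} it is surjective, and its target has dimension $c$. Hence $\mathcal W_\tau$ is smooth of codimension $c$ in $\mathcal J$. By generic smoothness, its fibre over a general $C$ is empty or smooth of pure dimension $g-c$. The tangent space of this fibre is (\ref{eq:tangent}), so $\mu_A$ has rank $c$, that is, it is injective.

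\vskip 4pt

(iii) Let $C\in|H|$ be smooth. By (i), the set $W_\tau(C)$ is finite and equals the intersection of the closed loci $\{A:h^0(A\otimes M_i)\geq a_i\}$. Again by (i), the $i$-th locus has the expected codimension $a_ib_i$. By \cite[Chapter VII, \S 4]{ACGH} its class is $\theta^{a_ib_i}\prod_{j=0}^{a_i-1}\frac{j!}{(b_i+j)!}$. The product of these classes is $n_\tau>0$, so
\begin{equation}\label{eq:count}
1\leq\# W_\tau(C)\leq n_\tau.
\end{equation}

Fix one pair $(C_0,A_0)$ of type $\tau$ and set $E:=E_{A_0}$. By (\ref{eq:h0}) we have $\dim\GG_E\geq c=\dim|H|$. Since (\ref{eq:det}) is finite, it is surjective and $\GG_E\cong\prod_i\Gr(b_i,a_i+b_i)$. Its degree is the Segre-Pl\"ucker degree of this product, which equals $n_\tau$.

Let $\gamma\in\GG_E$ lie over a smooth curve $C$, and let $B_\gamma$ be the cokernel of the corresponding map $P\rightarrow E$. A subsheaf $Q\subseteq B_\gamma$ of finite length lifts to $E$, because $\Ext^1_X(Q,P)=0$, and is therefore zero. So $A_\gamma:=B_\gamma\otimes\omega_X$ is a line bundle of degree $d$ on $C$. Stability gives $\Hom(E,M_i^\vee)=0$, so $\Hom(P,M_i^\vee)$ injects into $\Ext^1_X(B_\gamma,M_i^\vee)$. Thus $h^1(A_\gamma\otimes M_i)\geq b_i$ for all $i$. It follows that $A_\gamma\in W_\tau(C)$ and that $E$ is its universal extension. If $A_\gamma\cong A_{\gamma'}$, then by uniqueness of the universal extension an automorphism of $E$ takes $\gamma$ to $\gamma'$. As $E$ is simple, $\gamma=\gamma'$.

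By (\ref{eq:count}), the morphism $\gamma\mapsto A_\gamma$ therefore identifies a general fibre of (\ref{eq:det}) with $W_\tau(C)$. Since $\GG_E$ is irreducible, the monodromy is transitive.
\hfill $\Box$

\section{Secant divisors of curves on Nikulin surfaces}\label{sec:nikulin}

We first translate Theorem \ref{thm:general} into the language of secants. This step involves only the curve.

\begin{proposition}\label{prop:secant}
Let $C$ be an integral curve of arithmetic genus $g\geq 2$ with planar singularities, and let $\eta$ be a line bundle of degree $m\geq 0$. Define types with respect to $M_1=\OO_C$ and $M_2=\eta^\vee$, and assume that the conclusion of Theorem \ref{thm:general}(i) holds for $C$. Then $\eta$ is non-trivial, and $V:=V_e^{e-f}(\omega_C\otimes\eta)$ has the following properties.
\begin{enumerate}
\item[(a)] Every component of $V$ has dimension $\rho$, and $V=\emptyset$ if $ff'>\min\{e,g\}$.
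\item[(b)] If $C$ is smooth, then $V$ is non-empty for $ff'\leq\min\{e,g\}$ and connected for $ff'<\min\{e,g\}$.
\item[(c)] If $C$ is smooth and all the maps (\ref{eq:petri}) are injective, then $V$ is normal and Cohen-Macaulay, with singular locus $V_e^{e-f-1}(\omega_C\otimes\eta)$.
\item[(d)] If $\rho=0$ and $e\leq g$, the Abel map is a bijection from $V$ to $W_\tau(C)$, where $(a_1,b_1)=(1,g-e)$ and $(a_2,b_2)=(f,f')$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\eta$ were trivial, we would have $c(\OO_C)=2g>g$. So $\eta$ is non-trivial and $H^1(\omega_C\otimes\eta)=0$. For $Z\in C_e$, set $A_Z:=\mathcal{H}om(\I_Z,\OO_C)$. The cokernel of the evaluation map at $Z$ is
$$H^1(\omega_C\otimes\eta\otimes\I_Z)\cong H^0(A_Z\otimes\eta^\vee)^\vee.$$
Hence $Z\in V$ if and only if the type of $A_Z$ has $a_2\geq f$, or equivalently $b_2\geq f'$.

(a) The fibre of the Abel map $Z\mapsto A_Z$ is the projective space of sections of $A_Z$, see \cite{AK}. We have $a_1\geq 1$ and $a_1-b_1=e+1-g$. So the points $Z\in V$ for which $A_Z$ has a given type form a set of dimension at most
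$$g-a_1b_1-a_2b_2+(a_1-1)=e-(a_1-1)b_1-a_2b_2\leq\rho.$$
On the other hand, $C_e$ is irreducible of dimension $e$ by \cite{AIK}, so every component of the determinantal locus $V$ has dimension at least $\rho$. If $Z\in V$, then $\rho\geq 0$ and $ff'\leq c(A_Z)\leq g$.

(b) The Abel map has connected fibres, and its image $W_e(C)$ is an irreducible projective variety of dimension $\min\{e,g\}$. The set $V$ is the inverse image of $W_e(C)\cap\bigl(\eta+W^{f-1}_{e-m}(C)\bigr)$. By \cite[Chapter VII, \S 2]{ACGH}, this intersection is a degeneracy locus of expected codimension $ff'$ for a map $K^0\rightarrow K^1$ of vector bundles on $W_e(C)$ with $\mathcal{H}om(K^0,K^1)$ ample. By \cite{FuL}, such a locus is non-empty if $ff'\leq\dim W_e(C)$, and connected if the inequality is strict.

(c) Let $Z\in V$ and $A:=\OO_C(Z)$. Near $A$, the cohomology of the twist by $\eta^\vee$ is computed by a $b_2\times a_2$ matrix of functions on $\Pic^e(C)$ vanishing at $A$. Composing with the Abel map, we get a morphism $u$ from a neighbourhood of $Z$ in $C_e$ to the space of $b_2\times a_2$ matrices. By invariance of Fitting ideals, $V$ is the scheme-theoretic inverse image of the variety of matrices of rank at most $a_2-f=b_2-f'$. The codifferential of $u$ at $Z$ is the composition
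$$H^0(A\otimes\eta^\vee)\otimes H^0(\omega_C\otimes\eta\otimes A^\vee)\longrightarrow H^0(\omega_C)\longrightarrow H^0(\omega_{C|Z}),$$
see \cite[Chapter IV]{ACGH}. The kernel of the second arrow is $H^0(\omega_C(-Z))$, which lies in the image of the first summand in (\ref{eq:petri}). Since $\mu_A$ is injective, so is the composition. Thus $u$ is smooth at $Z$. The assertions now follow from the corresponding properties of generic determinantal varieties \cite[Chapter II]{ACGH}.

(d) For $Z\in V$ we have $a_1b_1\geq g-e$ and $a_2b_2\geq ff'=e$. Since $c(A_Z)\leq g$, both are equalities, so $A_Z$ has type $\tau$. Conversely, a sheaf of type $\tau$ has a unique section up to scalars, so it comes from exactly one $Z\in V$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}.}
We apply Theorem \ref{thm:general} with $M_1=\OO_X$ and $M_2=\ee^\vee$. We take $\delta$ to be the coefficient of $H$ in $\Pic(X)=\mathbb Z\cdot H\oplus\NN$. This is a positive multiple of the intersection with the nef class $L$.

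An integral curve with $\delta=0$ has class $\sum_j c_jN_j$. If it were none of the $N_j$, intersecting with them would give $c_j\leq 0$ for all $j$, which is absurd. So $U=X\setminus\bigcup_jN_j$. The \'etale double cover of $U$ defined by $\ee$ is a $K3$ surface with eight points removed, and has only constant regular functions. Hence $H^0(U,\OO_U)=\mathbb C$ and $H^0(U,\ee^{\pm1})=0$, which is (H1). In particular $H^0(X,\ee^{\pm1})=H^2(X,\ee^{\pm 1})=0$. Since $\ee^2=-4$, we have $\chi(\ee^{\pm1})=0$, so $H^1(X,\ee^{\pm1})=0$. Together with $H^1(\OO_X)=0$, this gives (H2).

We have $h^0(H)\geq g+1$, whereas effective divisors with $\delta=0$ do not move. So any fixed component of $|H|$ is one of the $N_j$, and therefore $H$ is nef. If $|H|$ had base points, then by \cite{SD} the class $H$ would be the sum of a $(-2)$-curve and $g$ times an elliptic pencil, giving $\delta(H)\geq g\geq 2$. So the general member of $|H|$ is smooth, and $\dim|H|=g$.

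Theorem \ref{thm:general} and Proposition \ref{prop:secant} now give all the assertions, since a normal connected scheme is irreducible. The one exception is non-emptiness for a singular integral curve $C\in |H|$. This follows by specialization from the smooth members of $|H|$, using semicontinuity and the properness of the relative Hilbert scheme.
\hfill $\Box$

\begin{remark}\label{rmk:sharp}
Theorem \ref{thm:main} fails for the polarization $L$ of a non-standard Nikulin surface, for which $\delta(L)=2$. For instance, let $C\in|L|$ be smooth of genus $g=4r-1$. Then $R^2=2r-2$ and $R'^2=2r-4$. So $h^0(R_C)\geq r+1$, and $R'_C\cong R_C\otimes\eta$ is effective of degree $e=g-1$. Every $Z\in|R'_C|$ lies in $V_e^{e-f}(\omega_C\otimes\eta)$ for $f=r+1$, although $\rho=-(r-1)^2-2<0$.
\end{remark}

We now turn to reducible curves, keeping the notation of the last proof with $H=L$.

\vskip 4pt

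\noindent\emph{Proof of Theorem \ref{thm:nodal}.}
Since $\delta(C)=1$, we can write $C=C'+N$, where $C'$ is integral and $N$ is a possibly empty sum of distinct curves $N_j$. Each of them meets $C'$ in two points, and $\ee^\vee$ has degree one on it. So $(C,\ee_C^\vee)$ is a Prym curve.

Suppose it lies in the closure of $\cD^f_{g,e}$. Then it is the special fibre of a family of Prym curves over a discrete valuation ring, whose generic fibre is smooth and carries a divisor $Z\in V_e^{e-f}$. Since $\rho<0$, we have
$$c(\OO(Z))\geq\max\{g-e,0\}+ff'>g.$$
After a base change, choose a section of the family through a smooth point of $C$ lying on $C'$. We twist $\OO(Z)$ by a multiple of this section so that its Euler characteristic becomes $-1$. We then take a limit which is semistable for some relative polarization \cite{Si}, and undo the twist. The result is a pure sheaf $A$ on $C$, of rank one on each component. By semicontinuity $c(A)>g$.

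By semistability, non-zero subsheaves of $A$ supported on $N$ have $\chi<0$, and quotients supported on $N$ have $\chi>-1$. Let $A^N$ be the largest subsheaf, and $A_N$ the largest pure quotient, of $A$ supported on $N$. On each $N_j\subseteq N$, these are line bundles of degree at most $-2$ and at least $-1$ respectively. The bundles $M_1$ and $M_2$ have degrees $0$ and $1$ on $N_j$. Therefore
\begin{equation}\label{eq:van}
H^1(A_N\otimes M_i)=0,\qquad H^0(A^N\otimes M_i)=0,\qquad\Hom(A,A^N)=0.
\end{equation}

Form the universal extension $0\rightarrow P\rightarrow E\rightarrow A\rightarrow 0$ on $X$, with $P_i=H^1(A\otimes M_i)$. The kernel $A'$ of $A\rightarrow A_N$ is torsion-free of rank one on $C'$. By Serre duality and the first vanishing in (\ref{eq:van}), the map $\Ext^1_X(A,M_i^\vee)\rightarrow\Ext^1_X(A',M_i^\vee)$ is injective. So the inverse image $E'\subseteq E$ of $A'$ is stable by Lemma \ref{lem:stable}.

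It follows that the torsion subsheaf $T$ of $E$ is supported on $N$, so it embeds into $A^N$. The other two vanishings in (\ref{eq:van}) give $\Hom(E,T)=0$. Hence $\End(E)$ injects into $\End(E/T)$. The sheaf $E/T$ contains $E'$ and agrees with it over $U$, so it is stable. Thus $E$ is simple, and $\chi(E,E)\leq 2$ by Serre duality. On the other hand, using $\chi(\OO_X)=2$ and $\chi(\ee^{\pm 1})=0$, we compute
$$\chi(E,E)=-L^2+2\sum_ib_i(a_i-b_i)+2\sum_ib_i^2=2+2\bigl(c(A)-g\bigr)>2.$$
This contradiction finishes the proof.
\hfill $\Box$

\section{Prym curves over $\mathbb Q$ via Du Val surfaces}\label{sec:duval}

Let $X$ be the blow-up of $\PP^2$ described before Theorem \ref{thm:duval}. We write $J\in|-K_X|$ also for the proper transform of the cubic. Then $J^2=0$ and $\OO_J(J)$ is not torsion. Each of the four lines contains three of the points $p_1,\ldots,p_6$. Their proper transforms $N_1,\ldots,N_4$ are disjoint $(-2)$-curves which do not meet $J$, and
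$$N_1+\cdots+N_4\equiv 2\ee.$$
The bundle $\ee_J$ has order exactly two. Indeed, if it were trivial, a conic would pass through $p_1,\ldots,p_6$, and it would contain all four lines.

We consider more generally the classes $H:=gJ+\Gamma$, where $g\geq 2$ and $\Gamma$ is one of the following $(-1)$-curves. We label the cases by $m=H\cdot\ee$.
\begin{itemize}
\item $m=0$: \ $\Gamma=\Gamma_9$. This is the class appearing in Theorem \ref{thm:duval}.
\item $m=1$: \ $\Gamma=\Gamma_1$.
\item $m=2$: \ $\Gamma$ is the proper transform of the line $\overline{p_7p_8}$, which we then assume to contain none of the other seven points.
\end{itemize}
In each case $\Gamma$ meets exactly $2m$ of the curves $N_j$, each of them once.

\begin{lemma}\label{lem:duval}
The assumptions of Section \ref{sec:general} hold for $M_1=\OO_X$, $M_2=\ee^\vee$ and $\delta(D):=D\cdot J$. The system $|H|$ has dimension $g$ and a single base point $p\in J$. Its general member is a smooth curve of genus $g$.
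\end{lemma}

\begin{proof}
An integral curve $D\neq J$ with $\delta(D)=0$ is disjoint from $J$. Its class lies in the kernel of $\Pic(X)\rightarrow\Pic(J)$. This sublattice of $J^\perp$ contains no non-zero multiple of $J$, so it is negative definite by the Hodge Index Theorem. By adjunction $D^2=-2$, so there are only finitely many such curves.

Let $\sigma$ be a non-zero section over $U$ of $M\in\{\OO_X,\ee,\ee^\vee\}$, viewed as a rational section on $X$. Since $\delta(M)=0$, it has no zeros on $U$. So $\mathrm{div}(\sigma)=nJ+D$ with $D$ disjoint from $J$, and $M_J\cong\OO_J(nJ)$. This forces $n=0$ and $M=\OO_X$. Thus every non-zero regular function on $U$ is regular near $J$ and restricts to a non-zero constant on $J$. Subtracting this constant, we see that the function is itself constant. This proves (H1).

It follows that $H^0(\ee^{\pm1})=0$ and $H^2(\ee^{\pm1})\cong H^0(\ee^{\mp1}(-J))^\vee=0$. Since $\ee^2=-2$ and $\ee\cdot J=0$, we have $\chi(\ee^{\pm1})=0$. So $H^1(\ee^{\pm1})=H^1(\OO_X)=0$, and (H2) holds.

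We have $h^0(\OO_X(\Gamma))=1$, $h^1(\OO_X(\Gamma))=0$ and $(nJ+\Gamma)\cdot J=1$. By induction on $n$ we get $h^0(H)=g+1$, and $H^0(H)\rightarrow H^0(H_J)$ is surjective. Since $h^0(\OO_X(gJ))=1$ and $H\cdot\Gamma=g-1$, the restriction to $\Gamma$ is surjective as well. The base locus lies in $J\cup\Gamma$, so it is the single point $p$ with $H_J\cong\OO_J(p)$. Members not containing $J$ are smooth at $p$, because $H\cdot J=1$. By Bertini's theorem the general member is smooth. It is connected since $H$ is big and nef, and it has genus $g$ since $H^2=2g-1$.
\end{proof}

We next realize these surfaces as limits. The degenerate $K3$ surface used below is a union of two \emph{half Nikulin surfaces}, a kind of degeneration introduced and smoothed in \cite{KLV}. We give the argument for the polarizations that we need.

\begin{proposition}\label{prop:limit}
For $g\geq 3$, the image $\overline X\subseteq\PP^g$ of $X$ under $|H|$ has degree $2g-2$. It is a flat limit of surfaces $\varphi_{H_t}(X_t)$, where $X_t$ is a Nikulin surface with $\Pic(X_t)=\mathbb Z\cdot H_t\oplus\NN$. If $m=0$, then $X_t$ is standard of genus $g$ and $H_t=L$. If $m\in\{1,2\}$, then $X_t$ is non-standard of genus $4g-3+2m$ and $H_t=R$.
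\end{proposition}

\begin{proof}
Let $S_1$ be the blow-up of $X$ at $p$. On $S_1$ we have $J^2=-1$, and the proper transform of a general $C\in|H|$ is disjoint from $J$. Let $S_2$ be the blow-up of $\PP^2$ at $p_1,\ldots,p_6$ and at two further distinct points $q_1,q_2\in J$, chosen so that $N_{J/S_1}\otimes N_{J/S_2}\cong\OO_J$. The four lines give $(-2)$-curves $N_5,\ldots,N_8$ on $S_2$. The transverse union
$$X_0:=S_1\cup_JS_2$$
is a $d$-semistable $K3$ surface of type II. In particular, $\omega_{X_0}\cong\OO_{X_0}$ and $H^1(\OO_{X_0})=0$. The two copies of $\ee$ agree on $J$, so they glue to a square root $\ee_0$ of $\OO_{X_0}(N_1+\cdots+N_8)$. We set $H_0:=\OO_{X_0}(C)$ and
$$\Lambda:=\langle H_0,N_1,\ldots,N_8,\ee_0\rangle\cong\mathbb Z\cdot H_0\oplus\NN.$$
This is a non-degenerate lattice of rank nine.

\vskip 3pt

\emph{Step 1: smoothing.} By \cite[Theorem 5.10]{Fr}, the versal deformation space of $X_0$ has a smooth $20$-dimensional component $\Sigma$. It contains as a smooth divisor the locus $\Sigma_0$ of locally trivial $d$-semistable deformations, and the fibres over $\Sigma\setminus\Sigma_0$ are smooth $K3$ surfaces. Every fibre has $h^2(\OO)=1$. By the exponential sequence, the locus $\Sigma_\Lambda$ where the classes of $\Lambda$ remain classes of line bundles is cut out by nine equations. So its components through the origin have dimension at least $11$.

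We claim that $\Sigma_\Lambda\cap\Sigma_0$ has dimension at most $10$ at the origin. Put $\xi:=(J,-J)\in\Pic(S_1)\oplus\Pic(S_2)$. For $t\in\Sigma_0$, with double curve $J_t$, consider the homomorphism
$$\psi_t\colon\xi^\perp\longrightarrow\Pic^0(J_t),\qquad(\alpha_1,\alpha_2)\mapsto\alpha_{1|J_t}\otimes\alpha_{2|J_t}^\vee.$$
The $d$-semistability condition reads $\psi_t(\xi)=0$, and $\psi_t(\Lambda)=0$ if $t\in\Sigma_\Lambda$. Keep $J$ fixed, and move its two plane embeddings and the eighteen blown-up points. This changes the restriction maps $\Pic(S_i)\rightarrow\Pic(J)$ by arbitrary small homomorphisms to $\Pic^0(J)$. The class $\xi$ is orthogonal to the non-degenerate lattice $\Lambda$, so $\xi\notin\Lambda\otimes\mathbb Q$. Hence there is a nine-dimensional family of $d$-semistable deformations of $X_0$ on which $\psi_{t|\Lambda}$ gives local coordinates. By versality, the map $t\mapsto\psi_{t|\Lambda}$, viewed locally as a map $\Sigma_0\rightarrow\mathbb C^9$, is a submersion at the origin. As $\dim\Sigma_0=19$, the claim follows.

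So no component of $\Sigma_\Lambda$ through the origin lies in $\Sigma_0$. By openness of versality and the local Torelli theorem, a very general point of such a component is a $K3$ surface of Picard number nine. Choose a disc mapping to $\Sigma_\Lambda$, centred at the origin and passing through such a point. After shrinking it, we obtain a smoothing $\{X_t\}$ of $X_0$ to which all line bundles in $\Lambda$ extend, and whose very general fibre has Picard number nine.

\vskip 3pt

\emph{Step 2: projective models.} Since $C$ is connected and $H^1(\OO_{X_0})=0$, we have $H^1(H_0^\vee)=0$. By duality $H^1(H_0)=0$. The exact sequences
$$0\longrightarrow H_0^{n-1}\longrightarrow H_0^n\longrightarrow\omega_C^n\longrightarrow 0$$
then show that $H^1(H_0^n)=0$ for all $n\geq 0$. By duality also $H^2(H_0^n)=0$ for $n\geq 1$. The quotient of the ring $\bigoplus_nH^0(H_0^n)$ by the equation of $C$ is therefore the canonical ring of $C$. The curve $C$ is not hyperelliptic, for a $g^1_2$ would have $c\geq 2g-2>g$, contrary to Theorem \ref{thm:general}. By Noether's theorem, $\bigoplus_nH^0(H_0^n)$ is generated in degree one.

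The system $|H_0|$ contracts $S_2$ to a point and restricts on $S_1$ to the proper transform of $|H|$. So this ring is the homogeneous coordinate ring of $\overline X$, which has degree $H_0^2=2g-2$. By the vanishing above, the spaces $H^0(X_t,H_t^n)$ form vector bundles over the disc. By Nakayama's lemma, the resulting graded algebra over the local ring at the origin is generated in degree one. Hence $\overline X$ is the flat limit of the surfaces $\varphi_{H_t}(X_t)$.

\vskip 3pt

\emph{Step 3: the type.} The bundle $\OO_{X_0}(N_j)$ has $h^0=\chi=1$ and $h^2=0$, hence $h^1=0$. So the curves $N_j$ deform to disjoint smooth rational curves on $X_t$, whose sum is divisible by two. Thus $X_t$ is a Nikulin surface. Similarly $C$ deforms, so $H_t$ is nef.

The exceptional curves over $p$ and $q_1$ both meet $J$ once. Together they define a class in $H^2(X_0,\mathbb Z)$, and hence one in $H^2(X_t,\mathbb Z)$. This class is orthogonal to $\NN$ and has intersection number one with $H_t$. As $\NN$ is primitive, it follows that $\Lambda$ is primitive. So $\Pic(X_t)=\Lambda$ for very general $t$.

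If $m=0$, then $H_t$ is orthogonal to $\NN$ and $X_t$ is standard. Otherwise, number the curves so that $H_t\cdot N_j=1$ exactly for $j\leq 2m$. Then $L:=2H_t+N_1+\cdots+N_{2m}$ is nef and orthogonal to $\NN$, with $L^2=8g-8+4m$. So $(X_t,L)$ is non-standard of genus $4g-3+2m$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:duval}.}
Here $m=0$. A smooth $C\in|H|$ is disjoint from $N_1,\ldots,N_4$, so $\ee_C^{\otimes 2}\cong\OO_C$. Part (a) now follows from Lemma \ref{lem:duval}, Theorem \ref{thm:general} and Proposition \ref{prop:secant}. Part (b) is contained in Proposition \ref{prop:limit}.

For (c), note that $T$ has order two. The point $2G=\bigl(\frac94,-\frac{21}{8}\bigr)$ is not integral, so $G$ has infinite order by the Nagell-Lutz theorem. The nine points are therefore distinct, and their sum $T-3G$ has infinite order. Adding $T$ to an even number of entries of $(G,2G,-3G)$ gives four triples with sum zero, that is, four collinear triples. Any two of them share exactly one point. So the first six points are the pairwise intersections of four lines.

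The surface $X$ and the bundles $\ee$ and $H$ are defined over $\mathbb Q$. The rational points of $|H|\cong\PP^g$ are Zariski dense, so the non-empty open set where (i) and (ii) hold contains curves defined over $\mathbb Q$.
\hfill $\Box$

\vskip 4pt

In this example the line $\overline{p_7p_8}$ meets $J$ again at $3G$, which is not one of the nine points. So the same surface also serves for the two non-standard cases.

\section{Secant divisors of general paracanonical curves}\label{sec:level}

To treat all levels we use Atiyah's ruled surface. Let $J$ be an elliptic curve and let $F_2$ be the non-split extension of $\OO_J$ by itself. The surface $\pi\colon X=\PP(F_2)\rightarrow J$ has a section $J_0$ with trivial normal bundle, and $\omega_X\cong\OO_X(-2J_0)$. By \cite{At}, for $n\geq 0$ the bundle $\pi_*\OO_X(nJ_0)=\mathrm{Sym}^nF_2$ is an iterated extension of trivial line bundles with a one-dimensional space of sections. For $\gamma\in\Pic^0(J)$ we therefore have
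\begin{equation}\label{eq:atiyah}
h^0\bigl(X,\OO_X(nJ_0)\otimes\pi^*\gamma\bigr)=
\begin{cases}1&\mbox{if }\gamma\cong\OO_J,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}

\noindent\emph{Proof of Theorem \ref{thm:level}.}
Choose $\beta\in\Pic^0(J)$ of order $\ell$. We set $M_i:=\pi^*\beta^{1-i}$ for $i=1,\ldots,\ell$, and $\delta(D):=D\cdot J_0$. We let $s$ be the square of the equation of $J_0$. By (\ref{eq:atiyah}), the only integral curve with $\delta=0$ is $J_0$, and (H1) holds. For $i\neq j$ we have $H^1(M_i\otimes M_j^\vee)=0$. The restriction $H^1(\OO_X)\rightarrow H^1(\OO_{J_0})$ is an isomorphism, so the map $H^1(\OO_X(-J_0))\rightarrow H^1(\OO_X)$ is zero. This gives (H2).

Let $F$ be a fibre of $\pi$ and put $H:=gJ_0+F$, so that $\delta(H)=1$. We have $h^0(\OO_X(nJ_0+F))=n+1$ for all $n\geq 0$. So $\dim|H|=g$, and the only base point on $J_0$ is $p:=J_0\cap F$. By (\ref{eq:atiyah}), the image of $H^0(H)$ in $H^0(\OO_F(g))$ has dimension $g$, so it consists of all sections vanishing at $p$. Hence $p$ is the only base point. As in Lemma \ref{lem:duval}, the general member of $|H|$ is a smooth curve of genus $g$.

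Theorem \ref{thm:general} thus applies, both to $M_1,\ldots,M_\ell$ and to the pair $M_1,M_2$. For a smooth $C\in|H|$, set $\eta:=(\pi^*\beta)_C$. The inequality $c(\OO_C)\leq g$ shows that only one of the bundles $M_i$ is trivial on $C$. So $[C,\eta]\in\cR_{g,\ell}$. For a general $C\in|H|$, all the maps $\mu_A$ are injective.

This last property is open on $\cR_{g,\ell}$. Indeed, locally on the relative Picard variety, represent the cohomology of $A\otimes\eta^{1-i}$ by a map $u_i\colon K_i^0\rightarrow K_i^1$ of trivial bundles. Then $\mu_A$ is injective if and only if the linear map
\begin{align*}
H^1(\OO_C)\oplus\bigoplus_i\bigl(\End K_i^0\oplus\End K_i^1\bigr)&\longrightarrow\bigoplus_i\Hom(K_i^0,K_i^1),\\
\bigl(\xi,(v_i,w_i)_i\bigr)&\longmapsto\bigl(du_i(\xi)+u_iv_i+w_iu_i\bigr)_i
\end{align*}
is surjective at $(C,\eta,A)$. This is an open condition. Only finitely many degrees matter, and in each degree the relative Picard variety is proper.

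Hence all the maps $\mu_A$ are injective over a dense open substack $\mathcal U\subseteq\cR_{g,\ell}$. There the tangent space of $W_\tau(C)$ at any point has dimension $g-c$. So Proposition \ref{prop:secant} applies and gives (i) and (ii).

Suppose finally that $\rho=0$ and $e\leq g$. The proof of Proposition \ref{prop:secant}(c), carried out in families, shows that the universal secant locus is finite and \'etale over $\mathcal U$. By Theorem \ref{thm:general}(iii) and Proposition \ref{prop:secant}(d), its pull-back to a dense open subset of $|H|$ is connected and has the stated degree. So it is itself connected of that degree, which is (iii).
\hfill $\Box$

\begin{remark}
The system $|H|$ does not depend on $\beta$, and Theorem \ref{thm:general}(i) holds for \emph{every} smooth member. Take $J$, $F$ and a smooth $C\in|H|$ defined over $\mathbb Q$. This single curve carries, for every $\ell\geq 2$, a line bundle $\eta$ of order $\ell$ for which all loci $V_e^{e-f}(\omega_C\otimes\eta)$ are as in Theorem \ref{thm:main}(i).
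\end{remark}

\subsection{Open questions}
We close with two problems that our methods leave open.

\begin{question}
For $\rho=0$ and $e\leq g$, the proof of Theorem \ref{thm:general} identifies the secant planes of a general $C\in|H|$ with a fibre of a finite linear projection
$$\PP^{g-e}\times\Gr(f,f+f')\longrightarrow\PP^g.$$
What is the full monodromy group of this projection?
\end{question}

\begin{question}
For $\rho=-1$, Theorem \ref{thm:nodal} gives one linear relation among the coefficients of the class of the closure of $\cD^f_{g,e}$. According to \cite[Remark 5.4]{FLC}, non-standard Nikulin pencils do not in general give a second one when $f\geq 2$. Is there another natural curve in $\rr_g$, numerically independent of the standard Nikulin pencil, which is disjoint from all these divisors?
\end{question}

\end{document}
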